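\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tKO}{\widetilde{KO}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Non-rigidity in second Betti number three]{Quasitoric manifolds with second Betti number three are not cohomologically rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
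A quasitoric manifold is a closed $2n$-manifold with a locally standard $T^n$-action whose orbit space is a simple polytope. Those with second Betti number at most two are known to be classified by their integral cohomology rings. We show that this bound is sharp: there is a quasitoric manifold with second Betti number three which has the cohomology ring of a generalized Bott manifold but is not homotopy equivalent to any toric manifold. This answers a question of Choi, Park and Suh in the negative. We prove that the answer to their question is positive, in every height, when no fiber is a projective line. We also show that cohomological rigidity fails for quasitoric manifolds over wedged $m$-gons for every $m\ge 6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A \emph{toric manifold} is a complete non-singular toric variety. Its topological counterparts, \emph{quasitoric manifolds} and \emph{small covers}, were introduced in \cite{DJ}. They are described by a polytopal simplicial complex together with a characteristic map, and a central task of toric topology is to classify them.

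Choi and H.~Park \cite{CP-small} single out two classes of complexes for this task: those obtained by repeated wedging from (i) the boundary of a cross-polytope or (ii) the boundary $P_m$ of an $m$-gon. Every toric manifold of Picard number at most three lies over one of them. Class (i) is dual to the products of simplices, and its toric manifolds are the \emph{generalized Bott manifolds} \cite{CMS-a}. Over class (ii), the toric manifolds are classified in \cite{CP-proj} and the small covers in \cite{CP-small}.

These classifications are equivariant. For the underlying manifolds the guiding question is the \emph{cohomological rigidity problem} \cite{MS}: does the integral cohomology ring determine the homeomorphism type? When the second Betti number $b_2$ is at most two, the answer is yes for toric manifolds \cite{CMS-b} and for quasitoric manifolds \cite{CPS}. In that range even \emph{strong} rigidity holds: every ring isomorphism is induced by a homeomorphism \cite{CSP}. Rigidity also holds for Bott manifolds \cite{CHJ}, and for quasitoric manifolds of dimension six with $b_2=3$ \cite{Hasui}. In the other direction, Fu, Gong, Ivanov and Li \cite{FGIL} recently found counterexamples, quasitoric ones with $b_2\ge4$ and toric ones with $b_2\ge5$. For quasitoric manifolds this leaves exactly the case $b_2=3$.

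A related question was raised by Choi, S.~Park and Suh \cite{CPS}. Suppose that a quasitoric manifold over a product of simplices has the cohomology ring of a generalized Bott manifold. Must it be homeomorphic to a generalized Bott manifold? The answer is yes over cubes \cite{CS} and over products of two simplices \cite{CPS}.

We settle both matters. In every real dimension $2n\ge42$ we construct a quasitoric manifold with $b_2=3$ which has the cohomology ring of a generalized Bott manifold and is not homotopy equivalent to any toric manifold (Theorem~\ref{thm:main}). Hence quasitoric manifolds with a given $b_2$ are cohomologically rigid if and only if $b_2\le2$. The same bound turns out to be sharp for the strong rigidity of toric manifolds. The examples have a factor $\Delta^1$ in their orbit polytope, and this is necessary: without such a factor the question of \cite{CPS} has a positive answer in every height (Theorem~\ref{thm:positive}). Finally, we obtain counterexamples in class (ii) for every $m\ge6$ (Theorem~\ref{thm:polygon}). We do not decide whether two \emph{toric} manifolds of Picard number three with isomorphic cohomology rings are diffeomorphic.

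The starting point is the manifold $P(\C\oplus\mathcal O(2))$ over an odd-dimensional projective space. Its extra cohomology automorphism is realized by a diffeomorphism in \cite{CSP}, and its quasitoric relatives are studied in \cite{CPS}. We let this picture vary in a family over $\CP^4$. The cohomological symmetry survives, but it moves the stable tangent bundle by an element of order two in real $K$-theory, and the $J$-homomorphism detects that element. Real $K$-theory was used in a similar spirit by Masuda \cite{Masuda} for generalized real Bott manifolds. The invariant of \cite{FGIL}, strong zero-product pairs, is a different one.

The paper is organized as follows. Section~\ref{sec:back} describes quasitoric manifolds by weights. Section~\ref{sec:KO} computes the obstruction. Sections~\ref{sec:neg} and~\ref{sec:pos} contain the negative and the positive results for products of simplices, and Section~\ref{sec:polygon} treats wedged polygons. The last section collects the results and writes out the smallest example.

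\section{Backgrounds}\label{sec:back}
Cohomology has integer coefficients. When we speak of polynomials, a class in $H^2$ has degree one. We refer to \cite{BP} for the standard facts recalled here.

For a finite complex $X$ and $w\in H^2(X)$, let $L_w$ be the complex line bundle with first Chern class $w$, and put
\[
 [w]=r(L_w-1)\in\tKO(X),
\]
where $r$ denotes realification. Note that $[-w]=[w]$ and $[0]=0$.

It is convenient to replace a characteristic map by its Gale dual.

\begin{definition}
Let $K$ be a polytopal simplicial $(n-1)$-sphere on $[m]$, and let $\Lambda$ be a lattice of rank $m-n$. A \emph{weight system} over $K$ is a family $w_1,\dots,w_m\in\Lambda$ such that $\{w_i\mid i\notin\sigma\}$ is a basis of $\Lambda$ for every facet $\sigma$ of $K$.
\end{definition}

The torus with character lattice $\Lambda$ acts freely on the moment-angle manifold $\mathcal Z_K$ through the weights $w_i$. The quotient $M$ is a quasitoric manifold, and every quasitoric manifold arises in this way. Changing the sign of a weight does not change $M$. For a toric manifold one takes as weights the classes of the invariant divisors. By \cite[Theorems~4.14 and~6.6]{DJ}, we have $H^2(M)=\Lambda$ and
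\begin{equation}\label{eq:ring}
 H^*(M)=\Sym(\Lambda)\Big/\Big(\prod_{i\in\sigma}w_i\ \Big|\ \sigma\text{ a minimal non-face of }K\Big),
\end{equation}
and the reduced class of the tangent bundle is
\begin{equation}\label{eq:tangent}
 \tau(M)=[w_1]+\dots+[w_m]\in\tKO(M).
\end{equation}
We call the ideal in \eqref{eq:ring} the \emph{ideal of the system}.

A face $\sigma$ of $K$ determines a submanifold of $M$, which lies over the link of $\sigma$. Its lattice is the quotient of $\Lambda$ by the weights $w_i$ with $\sigma\cup\{i\}\notin K$, and the quotient map is the restriction map on $H^2$.

\subsection{Products of simplices}
Over $\Delta^{d_1-1}\times\dots\times\Delta^{d_h-1}$, a weight system consists of $h$ \emph{groups} $\cW_1,\dots,\cW_h$ of sizes $d_1,\dots,d_h\ge2$. The condition is that any choice of one weight from each group is a basis of $\Lambda$. Here $\mathcal Z_K=\prod S^{2d_i-1}$, and the ideal is generated by the products
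\[
 R_i=\prod_{w\in\cW_i}w\qquad(1\le i\le h).
\]
These form a regular sequence. In particular they are minimal generators, so the ideal determines the numbers $d_i$.

\begin{definition}
Such a system is \emph{triangular} if, after reordering the groups and changing signs of weights, there is a basis $v_1,\dots,v_h$ of $\Lambda$ with $\cW_i\subset v_i+\langle v_1,\dots,v_{i-1}\rangle$ for all $i$.
\end{definition}

The triangular systems give exactly the generalized Bott manifolds of height $h$, with fibers $\CP^{d_i-1}$ \cite{CMS-a}. If one weight of a group is set equal to zero and that group is discarded, a triangular system remains triangular. We shall use the following known fact.

\begin{theorem}[{\cite{CPaS}; see \cite[Remark~1.2]{CMS-b}}]\label{thm:CPaS}
A toric manifold whose cohomology ring is isomorphic to that of a generalized Bott manifold is a generalized Bott manifold.
\end{theorem}

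\subsection{Wedges}
Let $J=(j_1,\dots,j_m)$ be a tuple of positive integers. The complex $K(J)$ of \cite{BBCG} has $j_i$ vertices over the vertex $i$ of $K$. Its minimal non-faces are the full preimages of the minimal non-faces of $K$. Suppose that a weight in $\Lambda$ is attached to each vertex of $K(J)$. A \emph{selection} is a choice of one of these weights over each vertex of $K$. In terms of weights, repeated use of \cite[Theorem~1.1]{CP-wedge} gives the following.

\begin{theorem}\label{thm:wedge}
The weights form a system over $K(J)$ if and only if every selection is a system over $K$. They come from a complete non-singular fan if and only if every selection does.
\end{theorem}

\section{An obstruction in real $K$-theory}\label{sec:KO}
Throughout the paper we fix the sixteen integers
\[
 (a_1,\dots,a_{16})=(-2,\underbrace{0,\dots,0}_{10},\underbrace{2,\dots,2}_{5})
\]
and the polynomial
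\[
 F(x)=\prod_{j=1}^{16}(x+a_ju)=(x-2u)\,x^{10}\,(x+2u)^5 .
\]
Up to a twist, $\bigoplus\mathcal O(a_j)$ is the even part of the Koszul complex on $\CP^4$. This is the source of the following symmetry.

\begin{lemma}\label{lem:sym}
Let $R=\Z[u]/(u^5)$.
\begin{enumerate}
\item We have $F(-x-u)=F(x)$ in $R[x]$.
\item An element of $R[x]$ fixed by $x\mapsto-x-u$ is a polynomial in $x(x+u)$ over $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $F(-x-u)=\prod(x+(1-a_j)u)$. The first four power sums of the $a_j$ are $8,24,32,96$, and so are those of the $1-a_j$. Hence the first four elementary symmetric functions agree, which proves (1).

For (2), write the element uniquely as $P_0+xP_1$ with $P_0,P_1\in R[x(x+u)]$. Invariance says that $uP_1+2xP_1=0$. Thus $2P_1=0$, and so $P_1=0$.
\end{proof}

Let $W$ be the generalized Bott manifold with groups $\{u,u,u,u,u\}$ and $\{y,y+u\}$. It is the blow-up of $\CP^5$ at a point, so
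\[
 W\cong\CP^5\#\overline{\CP^5},\qquad H^*(W)=\Z[u,y]/(u^5,\,y(y+u)).
\]
We consider the class
\[
 \delta=\sum_{j=1}^{16}\big([y+a_ju]-[a_ju]\big)\in\tKO(W).
\]

We need two classical inputs. The first is the real $K$-theory of projective spaces \cite{Fujii}. If $t$ generates $H^2(\CP^k)$ and $\omega=[t]$, then
\begin{gather*}
 KO(\CP^4)=\Z[\omega]/(\omega^3),\qquad \tKO^{-1}(\CP^4)=0,\\
 KO(\CP^5)=\Z[\omega]/(2\omega^3,\omega^4),\qquad KO(\CP^6)=\Z[\omega]/(\omega^4).
\end{gather*}

The second concerns the group $J(X)$ of stable fiber homotopy classes of sphere bundles \cite[\S5]{Adams}. A class $\xi\in\tKO(X)$ represented by a spin bundle has a natural invariant $\rho^3(\xi)\in1+\tKO(X)\otimes\Z[\frac13]$ with these properties:
\begin{itemize}
\item if $J(\xi)=0$, then $\rho^3(\xi)=\psi^3(v)/v$ for some $v\in1+\tKO(X)$;
\item the generator $\nu$ of $\tKO(S^{10})=\Z/2$ satisfies $\rho^3(\nu)=1+\nu$ and $\psi^3(\nu)=\nu$.
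\end{itemize}

\begin{proposition}\label{prop:delta}
The class $J(\delta)\in J(W)$ is nonzero.
\end{proposition}
\begin{proof}
STEP 1. Put $Y=L_y$ and $U=L_u$. The Chern character is injective on $K(W)$, so $y(y+u)=0$ implies $(Y-1)(YU-1)=0$. Hence $(Y-1)U^a=(Y-1)Y^{-a}$ for every integer $a$. It follows that
\[
 \delta=r\big((Y-1)(Y^2+10+5Y^{-2})\big)=[3y]-6[2y]+15[y].
\]

STEP 2. In $KO(\CP^6)$ we have $[3t]-6[2t]+15[t]=\omega^3$. Indeed, both sides complexify to $(L_t-2+L_t^{-1})^3$, and the group has no torsion. The identity restricts to $\CP^5$.

In $KO(\CP^5)$ the class $\omega^3$ is nonzero, and it vanishes on $\CP^4$. So it is the pull-back of $\nu$ under $\CP^5\to S^{10}$. The class $y$ is induced by a map $W\to\CP^5$, which has degree $\pm1$ because $y^5=yu^4$ generates $H^{10}(W)$. Therefore $\delta=c^*\nu$, where $c\colon W\to S^{10}$ has degree $\pm1$.

STEP 3. The complement $W_0$ of a disc in $W$ is homotopy equivalent to $\CP^4\vee\CP^4$. Consider the exact sequence
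\[
 0=\tKO^{-1}(W_0)\longrightarrow\tKO(S^{10})\overset{c^*}{\longrightarrow}\tKO(W)\longrightarrow\tKO(W_0).
\]
The last group is free. Hence $\delta\ne0$, and the torsion subgroup of $\tKO(W)$ is $\{0,\delta\}$.

STEP 4. Suppose that $J(\delta)=0$. By naturality,
\[
 1+\delta=\rho^3(\delta)=\psi^3(v)/v
\]
for some $v\in1+\tKO(W)$. Rationally this says $\psi^3(v)=v$. The eigenvalues of $\psi^3$ on $\tKO(W)\otimes\Q$ are $9$ and $81$, so $v-1$ is a torsion element. Thus $v\in\{1,1+\delta\}$, and in both cases $\psi^3(v)=v$. Then $\delta$ vanishes after inverting $3$, although it has order two. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:test}
Let $g\colon M\to M'$ be a map between closed smooth manifolds. If there is a map $\iota\colon W\to M$ with
\[
 \iota^*\big(g^*\tau(M')-\tau(M)\big)=\pm\delta,
\]
then $g$ is not a homotopy equivalence.
\end{corollary}
\begin{proof}
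By Atiyah's theorem \cite[Theorem~3.6]{Atiyah}, a homotopy equivalence satisfies $J(g^*\tau(M'))=J(\tau(M))$. This contradicts Proposition~\ref{prop:delta}.
\end{proof}

\section{Counterexamples over products of simplices}\label{sec:neg}
Let $\Lambda$ have basis $u,x_0,x_1$, and put
\[
 \chi_-=x_1-x_0,\qquad \chi_+=x_1+x_0+u .
\]
For $l\ge0$ and $i\in\{0,1\}$, consider the three groups
\begin{equation}\label{eq:system}
 \{u,u,u,u,u\},\qquad
 \{\underbrace{x_0,\dots,x_0}_{l},\ x_i+a_1u,\dots,x_i+a_{16}u\},\qquad
 \{\chi_-,\chi_+\}.
\end{equation}
Modulo $u$, each of $x_0,x_1$ forms a basis with each of $\chi_\pm$. So \eqref{eq:system} is a weight system over $\Delta^4\times\Delta^{15+l}\times\Delta^1$. We denote the manifold by $B_l$ if $i=0$ and by $Q_l$ if $i=1$. Both have real dimension $2(20+l)$, and $B_l$ is a generalized Bott manifold of height three.

\begin{lemma}\label{lem:same}
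The systems of $B_l$ and $Q_l$ have the same ideal
\[
 I=\big(u^5,\ x_0^lF(x_0),\ \chi_-\chi_+\big).
\]
The resulting isomorphism $H^*(B_l)\cong H^*(Q_l)$ preserves Pontryagin classes.
\end{lemma}
\begin{proof}
We have $\chi_-\chi_+=x_1(x_1+u)-x_0(x_0+u)$. By Lemma~\ref{lem:sym}, $F(x_0)\equiv F(x_1)$ modulo $(u^5,\chi_-\chi_+)$, which gives the first claim.

The total Pontryagin class is the product of $1+w^2$ over all weights $w$. By Lemma~\ref{lem:sym}(1), the polynomial $\prod_j(1+(x+a_ju)^2)\in R[x]$ is also fixed by $x\mapsto-x-u$. So it too takes the same value at $x_0$ and at $x_1$.
\end{proof}

Next we find all towers with this cohomology ring.

\begin{lemma}\label{lem:towers}
Let $l\ge1$. Up to signs, every triangular system in $\Lambda$ with ideal $I$ has the form
\[
 \{u,u,u,u,u\},\qquad\{x_0+b_1u,\dots,x_0+b_{16+l}u\},\qquad\{\chi_-,\chi_+\},
\]
where $\prod_j(x+b_ju)=x^lF(x)$ in $R[x]$.
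\end{lemma}
\begin{proof}
The groups have sizes $2$, $5$ and $16+l$. The only quadrics in $I$ are the multiples of $\chi_-\chi_+$, and weights are primitive. So the group of size two is $\{\chi_-,\chi_+\}$ up to signs.

The product of the group of size five is congruent to $cu^5$ modulo $\chi_-\chi_+$, and $c\ne0$ because this product is a minimal generator. Restrict to the planes $\chi_\pm=0$. We see that each weight of this group lies in
\[
 \langle u,\chi_-\rangle_\Q\cap\langle u,\chi_+\rangle_\Q=\Q u .
\]
So all five weights are $\pm u$.

A weight of the large group forms a basis with $u,\chi_-$ and also with $u,\chi_+$. Hence it is congruent to $\pm x_0$ or $\pm x_1$ modulo $u$.

Now compare the large group with the group of size two. Whichever comes first in the triangular order is preceded at most by the group of size five. Its weights therefore agree up to sign modulo $u$. This is false for $\chi_\pm$, so it holds for the large group. Thus, up to signs, the large group is $\{x_i+b_ju\}$ for one fixed $i\in\{0,1\}$.

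Put $P(x)=\prod(x+b_ju)$, so that $P(x_i)\in I$. Substituting $x_0=x_1=x$ shows that $x^lF(x)$ divides $P(x)$ in $R[x]$. Both are monic of the same degree, so they are equal.

Suppose that $i=1$. The substitution $x_0=x$, $x_1=-x-u$ shows in the same way that $P(-x-u)=(-1)^lx^lF(x)$. By Lemma~\ref{lem:sym}(1) this means
\[
 (x+u)^lF(x)=x^lF(x)\quad\text{in }R[x].
\]
Comparing the coefficients of $u$ gives $l=0$, a contradiction. Hence $i=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $l\ge1$ and $k\ge0$. The quasitoric manifold $Q_l\times(\CP^1)^k$ has second Betti number $3+k$, and its cohomology ring is isomorphic to that of the generalized Bott manifold $B_l\times(\CP^1)^k$. It is not homotopy equivalent to any toric manifold.
\end{theorem}
\begin{proof}
The isomorphism is given by Lemma~\ref{lem:same}. Put $M=Q_l\times(\CP^1)^k$, and write $H^2(M)=\Lambda\oplus\langle t_1,\dots,t_k\rangle$ with $t_i^2=0$.

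Suppose that $g\colon M\to X$ is a homotopy equivalence to a toric manifold. By Theorem~\ref{thm:CPaS}, $X$ is a generalized Bott manifold. Pulling back its weights gives a triangular system in $H^2(M)$ with ideal $I+(t_1^2,\dots,t_k^2)$. By \eqref{eq:tangent}, $g^*\tau(X)$ is the sum of the classes $[w]$ over the weights $w$ of this system.

We first remove the variables $t_i$. The system has $k+1$ groups of size two, and their products form a basis of the quadrics in the ideal. A quadric $c\chi_-\chi_++\sum c_it_i^2$ which factors has rank at most two, so either $c=0$ or all $c_i=0$. Hence exactly $k$ of these groups lie in $\langle t_1,\dots,t_k\rangle$. One weight from each of them gives a basis of that sublattice.

Restrict to $Q_l\times\{\mathrm{pt}\}$, that is, set all $t_i$ to zero. These $k$ groups then vanish. The other three become a triangular system in $\Lambda$ with ideal $I$, which is described by Lemma~\ref{lem:towers}.

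Since $l\ge1$, the class $x_0$ is a weight of $Q_l$. The remaining vertices of its group form a face, and the corresponding submanifold is $W$, with
\[
 x_0\mapsto0,\qquad x_1\mapsto y,\qquad u\mapsto u .
\]
Let $\iota\colon W\to M$ be the inclusion. The groups of sizes two and five contribute equally to $g^*\tau(X)$ and to $\tau(M)$. Therefore
\[
 \iota^*\big(g^*\tau(X)-\tau(M)\big)=\sum_{j=1}^{16+l}[b_ju]-\sum_{j=1}^{16}[y+a_ju].
\]
By Lemma~\ref{lem:towers}, the bundles $\bigoplus L_{b_ju}$ and $\C^l\oplus\bigoplus L_{a_ju}$ over $\CP^4$ have the same rank and the same Chern classes. They are thus equal in $K(\CP^4)$, and $\sum[b_ju]=\sum[a_ju]$. The displayed class is therefore $-\delta$, which contradicts Corollary~\ref{cor:test}.
\end{proof}

The excluded case $l=0$ gives a statement about toric manifolds alone.

\begin{proposition}\label{prop:strong}
For every $k\ge0$, the projective toric manifold $B_0\times(\CP^1)^k$ has a cohomology ring automorphism which is not induced by any continuous self-map.
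\end{proposition}
\begin{proof}
Exchange $x_0$ and $x_1$, and fix $u$ and the $t_i$. This carries the system of $B_0$ to that of $Q_0$, up to the sign of $\chi_-$. By Lemma~\ref{lem:same} it defines a ring automorphism. A map $g$ inducing it would be a homotopy equivalence, because the manifold is simply connected.

Some $a_j$ is zero, so $x_0$ is a weight of $B_0$. As above we obtain an inclusion $\iota$ of $W$ with $x_0\mapsto0$ and $x_1\mapsto y$. Then $\iota^*(g^*\tau-\tau)=\delta$, contrary to Corollary~\ref{cor:test}.
\end{proof}

\section{Products of simplices without a factor $\Delta^1$}\label{sec:pos}
We now show that the factor $\Delta^1$ in Section~\ref{sec:neg} cannot be avoided. The case of two simplices is treated in \cite{CPS}. The count of real roots in Case~1 below is also used by Higashitani and Tu \cite[Lemma~3.4]{HT} to compare two generalized Bott manifolds.

\begin{lemma}\label{lem:leaf}
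Let $\cW_1,\dots,\cW_h$ be a weight system with all $d_i\ge3$. Suppose that $u\in\Lambda$ is primitive and that $u^d$ belongs to a minimal set of generators of the ideal over $\Q$. Then some group consists of $d$ weights equal to $\pm u$.
\end{lemma}
\begin{proof}
Write $u^d=\sum g_iR_i$ with $g_i$ homogeneous. By minimality some $g_i$ is a nonzero constant, say $g_1=c$. Then $d_1=d$.

Choose $w_i\in\cW_i$ for each $i$; these weights form a basis. Fix $j\ge2$. It suffices to show that the coefficient of $w_j$ vanishes in $u$ and in every weight of $\cW_1$.

Substitute $w_1=1$, $w_j=y$, and $w_i=0$ for all other $i$. Up to signs, the weights of $\cW_1$ become $1+\alpha_sy$ and those of $\cW_j$ become $y+\beta_t$. At least one $\alpha_s$ and at least one $\beta_t$ are zero. The basis condition gives $1-\alpha_s\beta_t=\pm1$, that is,
\begin{equation}\label{eq:ab}
 \alpha_s\beta_t\in\{0,2\}\quad\text{for all }s,t .
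\end{equation}
The products $R_i$ with $i\ne1,j$ become zero, so $u^d=cR_1+g_jR_j$. At $y=0$ this reads $u^d=\pm c\ne0$. Hence $u$ becomes a nonzero multiple of $1+\lambda y$ for some $\lambda\in\Q$, and
\[
 P(y)=(1+\lambda y)^d-\prod_{s=1}^d(1+\alpha_sy)
\]
is divisible by $\prod_t(y+\beta_t)$. The latter has degree $d_j\ge3$. We must show that $\lambda$ and all $\alpha_s$ vanish.

\emph{Case 1: all $\alpha_s$ are zero.} If $\lambda\ne0$, then $(1+\lambda y)^d-1$ has only simple roots, and at most two of them are real. This is incompatible with the divisibility, so $\lambda=0$.

\emph{Case 2: all $\beta_t$ are zero.} Then $y^3$ divides $P$. This gives $\sum\alpha_s=d\lambda$ and $\sum\alpha_s^2=d\lambda^2$, and hence $\sum(\alpha_s-\lambda)^2=0$. Since one $\alpha_s$ is zero, all of them vanish, and so does $\lambda$.

\emph{Case 3: some $\alpha_s$ and some $\beta_t$ are nonzero.} By \eqref{eq:ab}, the nonzero $\alpha_s$ have a common value $\alpha$, the nonzero $\beta_t$ have a common value $\beta$, and $\alpha\beta=2$. Thus
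\[
 P(y)=(1+\lambda y)^d-(1+\alpha y)^e\qquad\text{with }0<e<d .
\]
Both $0$ and $-\beta$ are roots of $P$, and one of them is a multiple root because $d_j\ge3$. From $P(-\beta)=0$ we get $|1-\lambda\beta|=1$, so $\lambda\in\{0,\alpha\}$.

At a multiple root $y$, the two terms of $P$ have equal logarithmic derivatives:
\[
 \frac{d\lambda}{1+\lambda y}=\frac{e\alpha}{1+\alpha y}.
\]
For $\lambda=0$ this forces $e=0$, and for $\lambda=\alpha$ it forces $e=d$. So this case does not occur.
\end{proof}

\begin{theorem}\label{thm:positive}
Let $Q$ be a quasitoric manifold over a product of simplices. Suppose that $H^*(Q)$ is isomorphic to the cohomology ring of a generalized Bott manifold none of whose fibers is $\CP^1$. Then the weight system of $Q$ is triangular. In particular, $Q$ is weakly equivariantly homeomorphic to a generalized Bott manifold.
\end{theorem}
\begin{proof}
The isomorphism provides a triangular system in $H^2(Q)$ with the same ideal as the system of $Q$. All groups of both systems then have size at least three.

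The first group of the triangular system has product $\pm u^d$ with $u$ primitive. By Lemma~\ref{lem:leaf}, some group of $Q$ consists of the weights $\pm u$. Set $u=0$ and discard these two groups. We obtain two systems in $H^2(Q)/\Z u$ with the same ideal, and one of them is triangular. By induction on the number of groups, the other is triangular too. Putting the discarded group first shows that the system of $Q$ is triangular.
\end{proof}

\section{Counterexamples over wedged polygons}\label{sec:polygon}
Let $m\ge6$ and $J=(16,1,\dots,1,5)$. Over $P_m$ we take the complete non-singular fan with rays
\begin{gather*}
 v_1=(1,0),\qquad v_2=(0,1),\qquad v_3=(-1,2),\\
 v_i=(3-i,1)\ \ (4\le i\le m-2),\qquad v_{m-1}=(-1,0),\qquad v_m=(0,-1).
\end{gather*}
The weights $y_2,\dots,y_{m-1}$ of the vertices $2,\dots,m-1$ form a basis of $\Lambda$. The vertices $1$ and $m$ have weights $x$ and $-u$, where
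\[
 x=y_3+\sum_{i=4}^{m-2}(i-3)y_i+y_{m-1},\qquad
 -u=y_2+2y_3+\sum_{i=4}^{m-2}y_i .
\]

We define two families of weights over $P_m(J)$. In both, the vertex $i$ has weight $y_i$ for $2\le i\le m-1$, and the five vertices over $m$ have weight $-u$. The sixteen vertices over $1$ have weights
\[
 x+a_ju\quad\text{for }X_m,\qquad\qquad x+y_2+a_ju\quad\text{for }Y_m .
\]

Adding a multiple of $u$ to the weight of the vertex $1$ shears the rays in the upper half-plane. The result is again a complete non-singular fan. Adding $y_2$ replaces $v_2$ by $(-1,1)$, and all determinants of consecutive vectors remain $\pm1$. By Theorem~\ref{thm:wedge}, $X_m$ is a toric manifold and $Y_m$ is a quasitoric manifold. Both have real dimension $42$.

\begin{lemma}\label{lem:same2}
The systems of $X_m$ and $Y_m$ have the same ideal.
\end{lemma}
\begin{proof}
The ideal of $X_m$ is generated by
\begin{gather*}
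 y_iy_j\ \ (2\le i,\ i+2\le j\le m-1),\\
 u^5y_i\ \ (2\le i\le m-2),\qquad F(x)y_i\ \ (3\le i\le m-1).
\end{gather*}
For $Y_m$, the polynomial $F(x)$ is replaced by $F(x+y_2)$. The difference $D=F(x+y_2)-F(x)$ is divisible by $y_2$. So $Dy_i$ is a multiple of the quadric $y_2y_i$ when $i\ge4$.

It remains to treat $Dy_3$, which is divisible by $y_2y_3$. Modulo the quadrics we may set $y_i=0$ for $i\ge4$ in any multiple of $y_2y_3$. After this substitution $x+y_2=-x-u$, so $D$ becomes divisible by $u^5$, by Lemma~\ref{lem:sym}. It is still divisible by $y_2$, which is coprime to $u=-y_2-2y_3$. Hence $Dy_3$ is a multiple of $u^5y_2y_3$ modulo the quadrics.
\end{proof}

\begin{lemma}\label{lem:aut}
Let $\Phi$ be a graded automorphism of $H^*(X_m)$. After multiplying its action on $\Lambda$ by $-1$ if necessary, $\Phi$ fixes $y_2,\dots,y_{m-2}$ and sends $y_{m-1}$ to $\pm y_{m-1}$.
\end{lemma}
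\begin{proof}
Let $e_2,\dots,e_{m-1}$ be the dual basis of $\Hom(\Lambda,\Z)$, and let $\Phi^*$ be the transpose of $\Phi$. The common zero set of the quadrics is the chain of planes
\[
 E_i=\langle e_i,e_{i+1}\rangle\qquad(2\le i\le m-2).
\]
Thus $\Phi^*$ preserves or reverses this chain.

Restrict the degree six part of the ideal to these planes. On $E_i$ with $i<m-2$ we get the span of $u^5y_i$ and $u^5y_{i+1}$. On $E_{m-2}$ we get the line spanned by $u^6$. Consequently $\Phi^*$ preserves each $E_i$, and $\Phi(u)=\pm u$ on each $E_i$.

The function $u$ is nonzero on the common axes $e_3,\dots,e_{m-2}$. So these signs agree, and we may assume that $\Phi(u)=u$. Then $\Phi^*$ fixes $e_3,\dots,e_{m-2}$. It sends $e_{m-1}$, which spans the kernel of $u$ on $E_{m-2}$, to $\pm e_{m-1}$. Since $u(e_2)=-1$ and $u(e_3)=-2$, it sends $e_2$ to $e_2$ or to $e_3-e_2$.

Suppose that $\Phi^*e_2=e_3-e_2$. On $E_2$ the functions $u$ and $x=y_3$ are coordinates, and $\Phi(x)=y_2+y_3=-x-u$. Modulo $u^5$, the ideal restricted to $E_2$ is generated by $xF(x)$. By Lemma~\ref{lem:sym}, the image of this generator under $\Phi$ is $-(x+u)F(x)$. This is not a multiple of $xF(x)$ in $R[x]$, a contradiction. Hence $\Phi^*e_2=e_2$.
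\end{proof}

\begin{theorem}\label{thm:polygon}
For every $m\ge6$, the toric manifold $X_m$ and the quasitoric manifold $Y_m$ over $P_m(16,1,\dots,1,5)$ have isomorphic cohomology rings and are not homotopy equivalent.
\end{theorem}
\begin{proof}
We identify the two rings by Lemma~\ref{lem:same2}. Let $\sigma$ consist of the vertex $3$ and all vertices over $1$ except one of weight $x$. This is a face of $P_m(J)$. Its link is the join of the two points $2,4$ with the boundary of the simplex on the five vertices over $m$.

On the corresponding submanifold of $X_m$ we have $x=0$, and $y_i=0$ for $5\le i\le m-1$. It follows that $y_3=-y_4$ and $y_4=y_2+u$. So this submanifold is $W$, with $y=y_2$. Let $\iota\colon W\to X_m$ be the inclusion.

Suppose that $g\colon X_m\to Y_m$ is a homotopy equivalence. Since $m\ge6$, we have $\iota^*y_{m-1}=0$. Lemma~\ref{lem:aut} therefore gives $\iota^*g^*=\pm\iota^*$ on $\Lambda$. The sign does not affect the classes $[w]$, and so
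\[
 \iota^*\big(g^*\tau(Y_m)-\tau(X_m)\big)
 =\sum_{j=1}^{16}\big([y+a_ju]-[a_ju]\big)=\delta .
\]
This contradicts Corollary~\ref{cor:test}.
\end{proof}

\section{Summary}
We collect the results in a form that can be read on its own. A class of manifolds is \emph{cohomologically rigid} if any two members with isomorphic integral cohomology rings are homeomorphic. It is \emph{strongly} so if every such isomorphism is induced by a homeomorphism.

\begin{theorem}
Let $h$ be a positive integer.
\begin{enumerate}
\item The class of quasitoric manifolds with $b_2=h$ is cohomologically rigid if and only if $h\le2$.
\item The class of toric manifolds of Picard number $h$ is strongly cohomologically rigid if and only if $h\le2$.
\item The following holds if and only if $h\le2$: every quasitoric manifold over a product of $h$ simplices which has the cohomology ring of a generalized Bott manifold is homeomorphic to one. It holds for all $h$ if the simplices are required to have dimension at least two.
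\item For every $m\ge6$, the class of quasitoric manifolds over wedged $m$-gons is not cohomologically rigid.
\end{enumerate}
All the failures already occur at the level of homotopy equivalence.
\end{theorem}
\begin{proof}
The positive statements for $h\le2$ are due to \cite{CPS} and \cite{CSP}. The rest follows from Theorems~\ref{thm:main}, \ref{thm:positive} and~\ref{thm:polygon} and Proposition~\ref{prop:strong}.
\end{proof}

\begin{example}
The smallest of our examples with $b_2=3$ are quotients of
\[
 S^9\times S^{33}\times S^3\subset\C^5\times\C^{17}\times\C^2
\]
by free actions of $T^3$. Let $(s,t_0,t_1)\in T^3$ act on $\C^5$ by the scalar $s$, and on $\C^2$ by $(t_1t_0^{-1},\,t_1t_0s)$. Let it act on $\C^{17}$ by
\[
 \big(t_0,\ t_is^{-2},\ \underbrace{t_i,\dots,t_i}_{10},\ \underbrace{t_is^2,\dots,t_is^2}_{5}\big).
\]
For $i=0$ the quotient is a projective toric manifold of complex dimension $21$. For $i=1$ it is a quasitoric manifold which is not homotopy equivalent to any toric manifold. Both have the cohomology ring
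\[
 \Z[u,x_0,x_1]\big/\big(u^5,\ (x_0-2u)\,x_0^{11}(x_0+2u)^5,\ (x_1-x_0)(x_1+x_0+u)\big),
\]
and their Pontryagin classes agree.
\end{example}

\begin{remark}
Two cases with $b_2=3$ are left open. The first is the rigidity of toric manifolds of Picard number three among themselves. The second is the rigidity of quasitoric manifolds over wedged pentagons.
\end{remark}

\end{document}
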